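# Exact asymptotics in all directions of the occupation measures in a multidimensional Markov modulated random walk

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a random walk on $\mathbb Z^d$ that is modulated by a countable background chain and killed when it leaves the nonnegative orthant. Ozawa found the exponential decay rate of its occupation measure along rational rays. We obtain the exact asymptotics in every dimension and every direction, including directions in faces of any codimension, approached at any speed. Along a ray the power term is $k^{-(d-1)/2-p}$, where $p$ is the degree of the positive harmonic function of a cone determined by the direction. The result holds under a Cramér condition, which is automatic for bounded jumps and finitely many background states. Without that condition, we obtain the decay rate uniformly over all directions, for arbitrary jumps. For a finite background chain we also identify the Martin boundary and decide when the matrix moment generating function converges at the boundary point associated with a direction.

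*Key words:* Markov modulated random walk, occupation measure, exact asymptotics, random walk in a cone, Martin boundary

## 1 Introduction

Let $\{Y_n\}=\{(X_n,J_n)\}$ be a Markov chain on $\mathbb Z^d\times S_0$, with $S_0$ countable, which moves from $(x,j)$ to $(x+k,j')$ with probability $[A_k]_{j,j'}$. Such a chain is called a Markov modulated random walk (MMRW). It describes the motion of a multidimensional quasi-birth-and-death (QBD) process away from the boundary. We allow arbitrary jumps $k\in\mathbb Z^d$.

Put $\mathbb S_+=\mathbb Z_+^d\times S_0$. Let $P_+$ be the restriction of the transition matrix to $\mathbb S_+$, and let $\tau_+$ be the exit time from $\mathbb S_+$. The occupation measure of an initial state $a\in\mathbb S_+$ is
$$\tilde q_{a,(y,j)}=\sum_{n\ge0}\mathbb P_a(Y_n=(y,j),\ \tau_+>n).$$
With $A_*(\theta)=\sum_ke^{\langle k,\theta\rangle}A_k$ and $\operatorname{cp}(A)=\sup\{r\ge0:\sum_nr^nA^n<\infty\}$, define
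$$\Gamma=\{\theta:\operatorname{cp}(A_*(\theta))>1\},\qquad\bar\Gamma=\{\theta:\operatorname{cp}(A_*(\theta))\ge1\},\qquad\sigma(y)=\sup_{\theta\in\bar\Gamma}\langle y,\theta\rangle .$$

The main theorem of Ozawa [14] states that, for nonzero $c\in\mathbb Z_+^d$,
$$\tilde q_{a,(kc+l,j)}=e^{-k\sigma(c)+o(k)}.\tag{1.1}$$
It assumes skip-free jumps, an irreducible $P_+$, a negative mean increment in some coordinate, and finitely many positive entries in each row and column of $A_*(0)$.

Our aim is to determine the factor $e^{o(k)}$. Under a Cramér condition, we prove that
$$\tilde q_{a,(kc+l,j)}\sim h_c(a)\,\hat V_I(l_I)\,e^{-\langle\theta(c),l\rangle}\,(k|c|)^{-\frac{d-1}2-p}\,e^{-k\sigma(c)}.\tag{1.2}$$
Here $I=\{i:c_i=0\}$, the point $\theta(c)$ attains $\sigma(c)$, and $h_c$ and $\hat V_I$ are positive harmonic functions. The exponent $p$ is $0$ if $I=\emptyset$ and $1$ if $|I|=1$. Otherwise it depends on the curvature of $\partial\bar\Gamma$ at $\theta(c)$, and it need not be rational.

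Formula (1.2) is a special case of Theorem 5.1. That theorem allows irrational directions, and each coordinate in $I$ may stay fixed or grow at its own sublinear rate. Every sequence tending to infinity in $\mathbb Z_+^d$ has a subsequence of this form. Theorem 5.2 extends (1.1) without the Cramér condition.

Exact asymptotics without killing are due to Ney and Spitzer [12], and to Dussaule [4] and Ballu [1] for a finite background chain. For killed walks *without background states*, the closest result is that of Ignatiouk-Robert [7], who treats directions in the interior of a cone. Boundary directions have been treated in the quadrant: Kurkova and Raschel [10] consider small steps, and Nguyen and Wachtel [13] prove local limit theorems, under second moments only, when the drift lies along an axis. In higher dimensions, [5, 6] give limits of ratios of Green functions in boundary directions under additional hypotheses, but not the asymptotics of the Green functions themselves. The driftless case, which we exclude, is treated in [2, 3].

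To our knowledge, Theorem 5.1 is new for general step distributions when $|I|\ge2$, even if $S_0$ is a single point. *With background states*, Ozawa [15, Sect. 5] asks, for $d=2$ and positive $c$, whether killing leaves the decay function unchanged. Formula (1.2) shows that it does, in every dimension.

We borrow regeneration at a background state from Ney and Nummelin [11] and exponential twisting from [12]. From Denisov and Wachtel [2] we take the plan of running the walk until it is far from the boundary, approximating it there by Brownian motion, and reversing time at the other end. The main difficulty is to make this uniform when the drift approaches a face. We achieve that through monotonicity and log-concavity, together with shifted mollifications of the kind used for difference schemes by Krylov [9].

Sect. 2 concerns Brownian motion. Sect. 3 gives the assumptions and removes the background chain. Sect. 4 constructs harmonic functions and treats endpoints away from the boundary. Sect. 5 contains the theorems and an example, and Sect. 6 two closing remarks. A Gaussian approximation is proved in the appendix.

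*Notation.* We write $O=(0,\infty)^d$, $\mathbf 1=(1,\dots,1)$, $\delta(x)=\min_ix_i$ and $x_K=(x_i)_{i\in K}$. Inequalities between vectors are coordinatewise, and $\mathcal B(z,\rho)$ is a Euclidean ball. The letter $C$ denotes positive constants that may change from line to line.

## 2 Brownian motion in an orthant and its properties

This section does not involve the MMRW. Fix $\beta\in(0,1)$. Let $Q$ be a symmetric matrix with eigenvalues in $[\beta,1/\beta]$, and let $W$ be a centered Brownian motion with covariance $Q$. Unless stated otherwise, constants depend only on $d$ and $\beta$. For $m\ge0$, put
$$L=\langle m,\nabla\rangle+\tfrac12\textstyle\sum_{i,k}Q_{ik}\partial_i\partial_k .$$
Call a continuous function $H$ on $\mathbb R^d$ *$(Q,m)$-admissible* if it vanishes outside $O$, is nondecreasing in each coordinate, and in $O$ is positive, log-concave and satisfies $LH=0$.

**Lemma 2.1.** *Let $H$ be admissible, $z\in O$ and $0<\rho\le\delta(z)$. For $w\in\mathbb R^d$ and $t,b\ge0$,*
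$$H(z+tm+w)\le C\,(1+|w|/\rho+t/\rho^2)^C\,H(z),\tag{2.1}$$
$$H(z+b\mathbf 1)\le e^{Cb/\delta(z)}H(z).\tag{2.2}$$

*Proof.* With probability at least $1/C$, we have $W_t>-\rho\mathbf 1$ for all $t\le\rho^2$ and $W_{\rho^2}\ge\rho\mathbf 1$. The process $H(z+tm+W_t)$, stopped on leaving $O$, is a nonnegative supermartingale. Hence $H(z+\rho\mathbf 1+\rho^2m)\le CH(z)$. Iterating with $\rho,2\rho,4\rho,\dots$ gives
$$H\big(z+(2^n-1)\rho\mathbf 1+\tfrac13(4^n-1)\rho^2m\big)\le C^nH(z),$$
and (2.1) follows by monotonicity. The concave function $s\mapsto\log H(z+s\mathbf 1)$ therefore increases by at most $C$ on $[-\delta(z)/2,0]$. Its slope on $[0,\infty)$ is thus at most $C/\delta(z)$. ∎

For $x,v\in O$, define
$$S_Q(x,v)=\mathbb P(x+tv+W_t\in O\text{ for all }t\ge0).$$
Time inversion and scaling give
$$S_Q(x,v)=S_Q(v,x),\qquad S_Q(\lambda x,v)=S_Q(x,\lambda v)=S_{Q/\lambda}(x,v).\tag{2.3}$$
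The minimum of each coordinate has no atom. So $S_Q(x,v)$ is a decreasing limit of probabilities that $x+tv+W_t\ge0$ at finitely many times. Marginals of log-concave functions are log-concave (Prékopa [16]), and hence $S_Q(\cdot,v)$ is log-concave. Together with the Markov property and the bound $S_Q(x,v)\le1-e^{-2x_iv_i/Q_{ii}}$, this shows that $S_Q(\cdot,v)$, extended by zero, is $(Q,v)$-admissible.

**Lemma 2.2.** *Put $\ell=\log\big(2+1/(\delta(x)\delta(v))\big)$.*

*(i) There is $C_0=C_0(d,\beta)$ such that $S_Q(x,v)\ge e^{-C_0\ell}$.*

*(ii) If $\|Q'-Q\|$, $|x_i'/x_i-1|$ and $|v_i'/v_i-1|$ are all at most $\kappa\le1/C$, then*
$$|\log S_{Q'}(x',v')-\log S_Q(x,v)|\le C\kappa\ell .$$

*Proof.* (i) By monotonicity and (2.3), $S_Q(x,v)\ge S_Q(\delta(x)\delta(v)\mathbf 1,\mathbf 1)$. A union bound gives $S_Q(C\mathbf 1,\mathbf 1)\ge1/2$. Now apply (2.1).

(ii) The function $\lambda\mapsto\log S_Q(\lambda x,v)$ is concave and nondecreasing, with values in $[-C\ell,0]$ for $\lambda\ge1/4$. It is therefore $C\ell$-Lipschitz for $\lambda\ge1/2$. By monotonicity and (2.3), this settles changes of $x$ and $v$, and multiplication of $Q$ by a scalar.

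For other changes of $Q$, we claim that
$$Q_1\le Q_2\le(1+\kappa)Q_1\quad\text{implies}\quad S_{Q_2}(x,v)\le S_{Q_1}(x,v)^{1-\kappa}.\tag{2.4}$$
Restrict to finitely many times and standardize. It suffices to show $\mathbb P(U+U'\in A)\le\mathbb P(U\in A)^{1-\kappa}$, where $A$ is convex with nonempty interior, $U$ is standard Gaussian, and $U'$ is an independent centered Gaussian vector whose covariance has norm at most $\kappa$.

The function $\psi(w)=\mathbb P(U+w\in A)$ is log-concave, and $g=\nabla\log\psi(0)$ equals $\mathbb E[U\mid U\in A]$. By Jensen's inequality,
$$e^{|g|^2}\le\mathbb E[e^{\langle g,U\rangle}\mid U\in A]\le e^{|g|^2/2}/\psi(0).$$
Hence $\mathbb E\psi(U')\le\psi(0)\mathbb Ee^{\langle g,U'\rangle}\le\psi(0)e^{\kappa|g|^2/2}\le\psi(0)^{1-\kappa}$. This proves (2.4).

Finally, $(1-\kappa/\beta)Q\le Q'\le(1+\kappa/\beta)Q$. Apply (2.4), with $C\kappa$ in place of $\kappa$, to each of these two inequalities. ∎

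We use the boundary Harnack principle in the following form [8]. Let $\Omega\subset\mathbb R^n$ be the region above a Lipschitz graph, or the whole space, and let $z\in\bar\Omega$. Let $f$ and $g$ be positive and harmonic in $\Omega\cap\mathcal B(z,\rho)$, and suppose they vanish continuously on $\partial\Omega\cap\mathcal B(z,\rho)$. Then
$$\operatorname*{osc}_{\Omega\cap\mathcal B(z,s)}\log(f/g)\le C(s/\rho)^\alpha\qquad(s\le\rho/C),\tag{2.5}$$
where $C$ and $\alpha\in(0,1]$ depend only on $n$ and the Lipschitz constant. The usual statement has $z\in\partial\Omega$. For other $z$, use the interior Harnack inequality if $\operatorname{dist}(z,\partial\Omega)\ge\sqrt{s\rho}$, and a nearest boundary point otherwise.

For nonempty $K\subset\{1,\dots,d\}$, let $u_{K,Q}$ be the positive solution of $\sum_{i,k\in K}Q_{ik}\partial_i\partial_ku=0$ in $(0,\infty)^K$ that vanishes on the boundary and has $u(\mathbf 1)=1$. It exists by separation of variables and is unique by (2.5). It is homogeneous of some degree $p_K(Q)>0$.

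If $|K|=1$, the degree is $1$. If $|K|\ge2$, it solves $p(p+|K|-2)=\lambda_1$, where $\lambda_1$ is the first Dirichlet eigenvalue of the spherical section of the cone $Q_{KK}^{-1/2}(0,\infty)^K$. In particular,
$$p_{\{i,k\}}(Q)=\pi\big/\arccos\big(-Q_{ik}/\sqrt{Q_{ii}Q_{kk}}\big).\tag{2.6}$$
We set $u_{\emptyset,Q}=1$ and $p_\emptyset=0$. We extend $u_{K,Q}$ by zero and write $u_{K,Q}(z)$ for $u_{K,Q}(z_K)$.

**Lemma 2.3.** *Let $z\ge0$ and $x\in O$.*

*(i) If $K\subset K'$ and $z_i\ge\rho$ for $i\in K'\setminus K$, then (2.5) holds for $u_{K',Q}/u_{K,Q}$ with $\Omega=\{v:v_{K'}>0\}$.*

*(ii) If $\rho\le1$ and $z_i\ge\rho$ for $i\notin K$, then (2.5) holds for $S_Q(x,\cdot)/u_{K,Q}$ with $\Omega=O$ and with $C$ depending also on $x$.*

*(iii) The function $u_{K,Q}$ is $(Q_{KK},0)$-admissible on $\mathbb R^K$. Its values and its degree are continuous in $Q$.*

*(iv) Let $Q_n\to Q$ and $O\ni v_n\to v$, and put $I=\{i:v_i=0\}$. Then $S_{Q_n}(x,v_n)/u_{I,Q_n}(v_n)$ has a limit $U_{Q,v}(x)\in(0,\infty)$ that does not depend on the sequences.*

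*Proof.* (i) This is (2.5) after a linear change of variables.

(ii) Inside $\mathcal B(z,\rho)$, the orthant coincides with $\{v_K>0\}$. Put $\omega^2=\langle x,Q^{-1}x\rangle$. By (2.3), the function
$$(v,w)\mapsto e^{\langle Q^{-1}x,v\rangle}S_Q(x,v)\cos(\omega w)$$
is annihilated by $\sum Q_{ik}\partial_i\partial_k+\partial_w^2$, and so is $u_{K,Q}(v)$. Apply (2.5) in dimension $d+1$, with center $(z,0)$ and radius $\rho/(1+\omega)$. The exponential factor contributes $O(s)$ to the oscillation.

(iii) Work in $\mathbb R^K$. By (ii) with $z=0$, the ratio $S_Q(\mathbf 1,sv)/S_Q(\mathbf 1,s\mathbf 1)$ tends to $u_{K,Q}(v)$ as $s\to0$, uniformly in $Q$. Monotonicity, log-concavity and continuity in $Q$ pass to the limit. Also $2^{p_K(Q)}=u_{K,Q}(2\cdot\mathbf 1)$.

(iv) Fix a small $s>0$. By (ii), for large $n$, replacing $v_n$ by $v+s\mathbf 1$ changes the logarithm of the ratio by $O(s^\alpha)$. At $v+s\mathbf 1$ the ratio converges, by continuity in $Q$. Let $s\to0$. ∎

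## 3 Markov modulated random walks: preliminaries

The following two assumptions are in force from now on.

**Assumption 3.1.** $P_+$ is irreducible.

**Assumption 3.2.** $\sum_nA_*(\theta)^n<\infty$ for some $\theta\in\mathbb R^d$.

Assumption 3.2 holds whenever $\Gamma\ne\emptyset$. This is implicit in [14], where the rate is a supremum over $\Gamma$. For finite $S_0$ and bounded jumps, it holds as soon as the mean increment is nonzero, since that vector is the gradient at $0$ of the Perron–Frobenius eigenvalue of $A_*(\theta)$.

Fix the target background state $j$. Start the MMRW at $(0,j)$ and let $T_j=\inf\{n\ge1:J_n=j\}$. On $\{T_j<\infty\}$, define the *mark* $(\xi,\eta)$ by
$$\xi=X_{T_j},\qquad\eta_i=-\min_{0\le n\le T_j}X_{i,n}.$$
Then $\eta\ge0$ and $\xi+\eta\ge0$. The same excursion started at $z$ stays in the orthant exactly when $\eta\le z$.

Let $\mu$ be the law of the mark, which may be defective. Put
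$$\varphi(\theta)=\int e^{\langle\theta,\xi\rangle}d\mu,\qquad P_\mu(z,z')=\mu(\xi=z'-z,\ \eta\le z),\qquad G=\sum_{n\ge0}P_\mu^n .$$
The matrix $P_\mu$ is irreducible on $\mathbb Z_+^d$. Let $F_a(x)$ be the probability that the MMRW started at $a$ first has background state $j$ (time $0$ included) at position $x$, and does so before $\tau_+$. The strong Markov property gives
$$\tilde q_{a,(y,j)}=\sum_xF_a(x)\,G(x,y).\tag{3.1}$$

**Proposition 3.1.** *We have $\inf\varphi<1$ and $\bar\Gamma=\{\varphi\le1\}$. This set is compact and convex, and it is the closure of $\Gamma$ if $\Gamma\ne\emptyset$. If $\varphi(\theta)<\infty$, then $\sum_xF_a(x)e^{\langle\theta,x\rangle}<\infty$.*

*Proof.* Put $\varphi(\theta,r)=\mathbb E[r^{T_j}e^{\langle\theta,\xi\rangle};T_j<\infty]$. The $(j,j)$ entry of $\sum_nr^nA_*(\theta)^n$ is $\sum_n\varphi(\theta,r)^n$. By irreducibility, the matrix series is therefore finite exactly when $\varphi(\theta,r)<1$. This proves the first two claims.

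The set $\{\varphi\le1\}$ is convex, and it is closed by Fatou's lemma. It is bounded because each vector $\pm e_i$ is a sum of possible values of $\xi$. By Hölder's inequality for $\varphi(\theta,r)$, the open segment between a point of $\Gamma$ and a point of $\bar\Gamma$ lies in $\Gamma$.

The last claim is trivial if the background state of $a$ is $j$. Otherwise, fix a path that leads from $j$ to that background state without returning to $j$. Prefixing it to the paths counted by $F_a$ bounds the sum by a multiple of $\varphi(\theta)$. ∎

For a direction $c\ge0$, $c\ne0$, we use the following Cramér condition.

**Condition (C).** For some maximizer $\theta^*$ of $\langle c,\cdot\rangle$ on $\bar\Gamma$ and some $\beta'>0$,
$$\int e^{\langle\theta^*,\xi\rangle+\beta'(|\xi|+|\eta|)}\,d\mu<\infty .$$

**Remark 3.1.** With bounded jumps, $|\xi|+|\eta|\le CT_j$. Thus (C) holds if $\varphi(\theta^*,r)<\infty$ for some $r>1$. This is always so when $S_0$ is finite: deleting the row and column $j$ from the irreducible matrix $A_*(\theta^*)$ leaves a matrix of spectral radius less than $1$.

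Under (C), $\varphi$ is analytic near $\theta^*$, with positive definite Hessian. Maximality forces $\varphi(\theta^*)=1$. Since $\inf\varphi<1$, the gradient at $\theta^*$ is nonzero, and it is a positive multiple of $c$.

By the inverse function theorem, on a conic neighborhood of $c$ there are smooth functions $\theta(y)$ and $N(y)>0$, homogeneous of degrees $0$ and $1$, such that $\theta(c)=\theta^*$ and
$$\varphi(\theta(y))=1,\qquad m(y):=\nabla\varphi(\theta(y))=y/N(y).$$
By strict convexity, $\theta(y)$ is the only point attaining $\sigma(y)$, and $\nabla\sigma(y)=\theta(y)$. We put $Q(y)=\nabla^2\varphi(\theta(y))$.

## 4 Compound Poisson representations for the MMRW

### 4.1 Harmonic functions

Let $\mathcal W$ be the class of probability laws of pairs $(\xi,\eta)\in\mathbb Z^d\times\mathbb Z_+^d$ such that $\xi+\eta\ge0$, $\mathbb Ee^{\beta(|\xi|+|\eta|)}\le1/\beta$, and $Q=\mathbb E\xi\xi^\top$ has eigenvalues in $[\beta,1/\beta]$.

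Let independent marks with such a law arrive at rate $1$. The process $Z_t$ jumps by $\xi$ at each arrival, so it has drift $m=\mathbb E\xi$ and covariance $Q$ per unit time. Let $\tau$ be the first arrival at which $\eta\le Z_{t-}$ fails. The killed process on $\mathbb Z_+^d$ has generator
$$\mathcal Lf(z)=\mathbb E[f(z+\xi);\eta\le z]-f(z).$$
All constants in this subsection are uniform over $\mathcal W$. The exponential maximal inequality gives
$$\mathbb P\Big(\sup_{s\le t}|Z_s-Z_0-sm|\ge\lambda\Big)\le Ce^{-\min(\lambda,\lambda^2/t)/C}.\tag{4.1}$$

For the rest of the subsection let $m\ge0$, and put $\nu_r=\inf\{t\ge0:\delta(Z_t)\ge r\}$. By the central limit theorem, $\mathbb P(Z_{r^2}-Z_0\ge r\mathbf 1)\ge1/C$ for large $r$. The Markov property, and monotonicity in $r$, then give
$$\mathbb P_z(\nu_r\wedge\tau>t)\le Ce^{-t/(Cr^2)}\qquad(z\in\mathbb Z_+^d,\ r\ge1).\tag{4.2}$$
Let $T=\nu_{2r}\wedge\tau$. By (4.1) and (4.2), both $T/r^2$ and $\sup_{t\le T}|Z_t-z-tm|/r$ have uniformly exponential tails. If $H$ is $(Q,m)$-admissible, (2.1) at the point $z+r\mathbf 1$, with $\rho=r$, therefore yields
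$$\mathbb E_z\sup_{t\le T}H(Z_t+r\mathbf 1)^2\le CH(z+r\mathbf 1)^2\le Cr^CH(z+\mathbf 1)^2.\tag{4.3}$$

From now on $r$ runs through the powers of $2$. Define
$$V_r(z)=\mathbb E_z[H(Z_{\nu_r});\ \nu_r<\tau].$$

**Lemma 4.1.** *The limit $V=\lim_rV_r$ exists and satisfies $\mathcal LV=0$. There is $r_0=r_0(d,\beta)$ such that*
$$|V-V_r|\le Cr^{-1/4}V_r\qquad(r\ge r_0).\tag{4.4}$$
*Moreover, $V(z)\le CH(z+\mathbf 1)$ for all $z$, and $V(z)\ge H(z)/2$ if $\delta(z)\ge r_0$.*

*Proof.* Put $b=r^{3/4}$, with $r$ so large that $4b\le r$. Fix a smooth probability density $\phi$ supported in $(1,2)^d$, and set
$$H^\pm(z)=\int H(z\pm bw)\,\phi(w)\,dw.\tag{4.5}$$
Then $H^-\le H\le H^+$, and $H^-(z)=0$ if $\delta(z)\le b$. We have $LH^+=0$ on $\mathbb R_+^d$.

Also $LH^-\ge0$ everywhere. Indeed, $H$ is nonnegative, grows polynomially and is $L$-harmonic where it is positive. Thus $H(z)\le\mathbb EH(z+tm+W_t)$ for all $z$, and the smooth function $H^-$ inherits this inequality.

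Differentiating $\phi$ shows that the third derivatives of $H^\pm$ at $z$ are bounded by $Cb^{-3}H(z+2b\mathbf 1)$. Taylor's formula and (2.1) give, for $z\in\mathbb Z_+^d$,
$$|\mathbb EH^\pm(z+\xi)-H^\pm(z)-LH^\pm(z)|\le Cb^{-3}H(z+r\mathbf 1).$$
If $\eta_i>z_i$ and $H^-(z+\xi)>0$, then $\eta_i+\xi_i>b$. By the exponential moment and (2.1), the term $\mathbb E[H^-(z+\xi);\eta\not\le z]$ obeys the same bound. Therefore
$$\mathcal LH^+\le Cb^{-3}H(\cdot+r\mathbf 1),\qquad\mathcal LH^-\ge-Cb^{-3}H(\cdot+r\mathbf 1).$$

Let $\delta(z)\ge r$, and apply Dynkin's formula at $T=\nu_{2r}\wedge\tau$. By (4.2), (4.3) and (2.1),
$$H^-(z)-Cr^2b^{-3}H(z)\le V_{2r}(z)\le H^+(z)+Cr^2b^{-3}H(z).$$
By (2.2), $|H^\pm(z)-H(z)|\le C(b/r)H(z)$. Since $b/r=r^2b^{-3}=r^{-1/4}$, we obtain $|V_{2r}(z)-H(z)|\le Cr^{-1/4}H(z)$.

The strong Markov property at $\nu_r$ now gives $|V_{2r}-V_r|\le Cr^{-1/4}V_r$ on all of $\mathbb Z_+^d$. These errors are summable over powers of $2$, which proves convergence and (4.4). The two bounds on $V$ follow from (4.4) at a large fixed $r_0$, together with (4.3). Finally, $\mathcal LV_r(z)=0$ when $\delta(z)<r$, and dominated convergence gives $\mathcal LV=0$. ∎

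For $B\subset\{1,\dots,d\}$, the *$B$-projection* of the walk is the walk on $\mathbb Z^B$ with marks $(\xi_B,\eta_B)$.

**Lemma 4.2.** *Let $\mu_n\in\mathcal W$ have nonnegative means and converge pointwise to $\mu_\infty$. Let $H_n$ be admissible for $\mu_n$, with associated function $V^{(n)}$. Let $z_n\in\mathbb Z_+^d$ have $B$-coordinates equal to $l$, and let its other coordinates tend to infinity. Suppose that $H_n(z_n+w)\to H_\infty(l+w_B)<\infty$ for all $w\in\mathbb Z^d$. Then*
$$V^{(n)}(z_n)\to\lim_r\mathbb E_l[H_\infty(Z_{\nu_r});\ \nu_r<\tau],$$
*where the right side refers to the $B$-projection of $\mu_\infty$. For $B=\emptyset$, the limit is the constant $H_\infty$.*

*Proof.* Fix $r$ and consider the finite sequence of marks seen up to $\nu_r\wedge\tau$. For any given finite sequence, the coordinates outside $B$ do not affect stopping or killing once $n$ is large. The laws of the stopped sequence thus converge pointwise to the law for the $B$-projection. That is a probability law by (4.2), so the convergence holds in total variation.

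The integrands converge pointwise, and they are bounded in $L^2$ by (4.3). Hence $V_r^{(n)}(z_n)$ converges to the expectation displayed. By Lemma 4.1, $|V^{(n)}(z_n)-V_r^{(n)}(z_n)|=O(r^{-1/4})$ uniformly in $n$. So the limit in $r$ exists, and the two limits may be exchanged. ∎

### 4.2 Endpoints away from the boundary

Fix a unit vector $c\ge0$ satisfying (C). We say that $y\in\mathbb Z_+^d$ *escapes in direction $c$* if $|y|\to\infty$ and $y/|y|\to c$. Put
$$I=\{i:c_i=0\},\qquad p=p_I(Q(c)),\qquad\Pi(y)=u_{I,Q(y)}\Big(\frac{y+\mathbf 1}{|y|}\Big).$$
For such $y$, Lemmas 2.3(iv) and 2.2(i) give
$$\Pi(y)\sim\frac{S_{Q(y)}(\mathbf 1,(y+\mathbf 1)/|y|)}{U_{Q(c),c}(\mathbf 1)},\qquad|y|^{-C}\le\Pi(y)\le C.\tag{4.6}$$

The twisted measure $\mu_y=e^{\langle\theta(y),\xi\rangle}\mu$ is a probability law with mean $m(y)$ and second moment matrix $Q(y)$. Its *dual* is the law of $(-\xi,\xi+\eta)$. By (C), we can fix $\beta$ so that both belong to $\mathcal W$ for all $y$ in a small conic neighborhood of $c$. Constants may now depend on the model, on $c$ and on $a$.

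Let $p_t^+$ be the killed transition function for $\mu_y$. Since $\eta\le z$ is equivalent to $\xi+\eta\le z+\xi$, the killed transition function of the dual is the transpose of $p_t^+$. Furthermore,
$$G_y(x,z):=\int_0^\infty p_t^+(x,z)\,dt=e^{\langle\theta(y),z-x\rangle}G(x,z)\le C.\tag{4.7}$$
The bound holds because $G_y(x,z)\le\int_0^\infty\mathbb P(Z_t=Z_0)\,dt$, which is controlled by (4.1) and $|m(y)|\ge1/C$.

Fix $\varepsilon=1/(200d(C_0+1))$. Let $g_t$ be the centered Gaussian density with covariance $tQ(y)$. The next lemma is proved in Appendix A.

**Lemma 4.3.** *Write $N=N(y)$, $m=m(y)$ and $Q=Q(y)$. If $N$ is large, $\delta(x),\delta(y)\ge N^{1/2-2\varepsilon}$ and $N/2\le t\le2N$, then*
$$|p_t^+(x,y)-g_t(y-x-tm)\,S_Q(x,y/t)|\le CN^{-d/2-1/20}.$$

Given $N$, call a quantity *negligible* if it is $O(N^{-n})$ for every $n$. Let $R$ be the largest power of $2$ not exceeding $N^{1/2-\varepsilon}$. For a walk with law in $\mathcal W$ and drift $m$, let $\zeta$ be the earliest of three times:

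- the time $N^{1-\varepsilon}$;
- the first $t$ with $|Z_t-Z_0-tm|>N^{1/2-\varepsilon/4}$;
- the first arrival of a mark with $|\xi|+|\eta|>N^{1/4}$.

By (4.1), (4.2) and the exponential moment,
$$\mathbb P_z(\zeta\le\nu_R\wedge\tau)\ \text{ is negligible, uniformly in }z,\tag{4.8}$$
provided that $\nu_R$ and $\tau$ refer to a projection of the walk with nonnegative drift.

**Proposition 4.1.** *There is a positive function $h_c$ on $\mathbb S_+$, with $P_+h_c=h_c$, such that*
$$\tilde q_{a,(y,j)}\sim h_c(a)\,\Pi(y)\,|y|^{-(d-1)/2}e^{-\sigma(y)}$$
*whenever $y$ escapes in direction $c$ with $\delta(y)\ge N(y)^{1/2-2\varepsilon}$.*

*Proof.* Use the law $\mu_y$ and the notation of Lemma 4.3. Put
$$\gamma_c=\Big(\frac{|m(c)|}{2\pi}\Big)^{(d-1)/2}\Big(\det Q(c)\ \langle m(c),Q(c)^{-1}m(c)\rangle\Big)^{-1/2}.$$

*Step 1.* Consider lattice points $z=sm+w$ with $0\le s\le N^{1-\varepsilon}$, $|w|\le2N^{1/2-\varepsilon/4}$ and $\delta(z)\ge R$. We show that, uniformly in these points,
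$$G_y(z,y)\sim\gamma_c|y|^{-(d-1)/2}S_Q(z,m).\tag{4.9}$$
We have $y-z-tm=(N-s-t)m-w$. By (4.1), the times with $|t-(N-s)|>N^{1/2+\varepsilon}$ make a negligible contribution to (4.7).

For the remaining times, $t/N=1+O(N^{-\varepsilon})$, so $S_Q(z,y/t)\sim S_Q(z,m)$ by Lemma 2.2(ii). Substitute $t=N-s+v\sqrt N$. By dominated convergence, the integral of $g_t(y-z-tm)$ over these times is asymptotic to
$$\frac{\sqrt N}{(2\pi N)^{d/2}\sqrt{\det Q}}\int_{\mathbb R}e^{-v^2\langle m,Q^{-1}m\rangle/2}\,dv\sim\gamma_c|y|^{-(d-1)/2}.$$
The error in Lemma 4.3 integrates to $O(N^{-(d-1)/2+\varepsilon-1/20})$. On the other hand, $S_Q(z,m)\ge N^{-3C_0\varepsilon}/C$ by Lemma 2.2(i). Since $(3C_0+1)\varepsilon<1/20$, (4.9) follows.

*Step 2.* Let $V^{(y)}$ be the function of Lemma 4.1 for $H_y=S_Q(\cdot,m)/\Pi(y)$. Let $|x|\le N^{1/4}$. The walk started at $x$ does not reach $y$ before $\zeta$. The strong Markov property, (4.7) and (4.8) show that $G_y(x,y)$ differs by a negligible term from
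$$\mathbb E_x[G_y(Z_{\nu_R},y);\ \nu_R<\tau\wedge\zeta].$$
Insert (4.9). Then remove the restriction $\nu_R<\zeta$ by (4.8) and $S_Q\le1$, and apply (4.4). Uniformly in $|x|\le N^{1/4}$, we get
$$G_y(x,y)=\gamma_c|y|^{-(d-1)/2}\Pi(y)\big[(1+o(1))V^{(y)}(x)+o(1)\big].\tag{4.10}$$

*Step 3.* For fixed $x\in O$, Lemma 2.2(ii) allows us to replace $m=|m|y/|y|$ by $|m|(y+\mathbf 1)/|y|$ in $S_Q(x,m)$. Lemma 2.3(iii), (iv) and homogeneity then give
$$H_y(x)\to H_c(x):=|m(c)|^p\,U_{Q(c),m(c)}(x).$$
By Lemma 4.2 with $B=\{1,\dots,d\}$,
$$V^{(y)}(x)\to V_c(x):=\lim_r\mathbb E_x[H_c(Z_{\nu_r});\ \nu_r<\tau],$$
where the expectation is under $\mu_c$.

Lemma 4.1 and (2.1) give $V^{(y)}(x)\le C(1+|x|)^C$. Hence $V_c$ is harmonic for the killed $\mu_c$-walk. Also $V_c(x)\ge H_c(\mathbf 1)/2$ if $\delta(x)\ge r_0$. A sequence of marks that leads from $0$ to $r_0\mathbf 1$ without killing also leads from any $x\ge0$ to $x+r_0\mathbf 1$. Therefore
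$$1/C\le V_c(x)\le C(1+|x|)^C.\tag{4.11}$$

*Step 4.* By (3.1) and (4.7),
$$e^{\sigma(y)}\tilde q_{a,(y,j)}=\sum_xF_a(x)e^{\langle\theta(y),x\rangle}G_y(x,y).$$
By Proposition 3.1 and (C), the weights $F_a(x)e^{\langle\theta(y),x\rangle}$ are at most $Ce^{-|x|/C}$. The terms with $|x|>N^{1/4}$ are thus negligible. Dominated convergence in (4.10) proves the assertion with
$$h_c(a)=\gamma_c\sum_xF_a(x)\,e^{\langle\theta(c),x\rangle}V_c(x).\tag{4.12}$$
The function $e^{\langle\theta(c),\cdot\rangle}V_c$ is $P_\mu$-harmonic. Conditioning on the first step of the MMRW therefore gives $P_+h_c=h_c$. ∎

## 5 Exact asymptotics of the occupation measures

### 5.1 Exact asymptotics in an arbitrary direction

For $B\subset I$, the $B$-projection of the dual of $\mu_c$ has mean zero. Let $\hat V_B$ be the function that Lemma 4.1 associates with this walk and $H=u_{B,Q(c)}$. It is positive by irreducibility. We set $\hat V_\emptyset=1$.

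**Theorem 5.1.** *Let the unit vector $c\ge0$ satisfy (C), and let $y$ escape in direction $c$. Suppose that $y_B=l$ is fixed for some $B\subset I$, and that $y_i\to\infty$ for all $i\notin B$. Then, for every $a\in\mathbb S_+$,*
$$\tilde q_{a,(y,j)}\sim h_c(a)\ \frac{\hat V_B(l)}{u_{B,Q(c)}(l+\mathbf 1)}\ u_{I,Q(y)}\Big(\frac{y+\mathbf 1}{|y|}\Big)\ \frac{e^{-\sigma(y)}}{|y|^{(d-1)/2}},\tag{5.1}$$
*where $h_c$ is given by (4.12).*

*Proof.* It suffices to consider subsequences along which $K=\{i:y_i\le|y|^{1/2}\}$ is constant. Then $B\subset K\subset I$. If $K=\emptyset$, Proposition 4.1 applies, so assume $K\neq\emptyset$.

Let $y^\circ$ be $y$ with its $K$-coordinates replaced by $0$. Write $N,\theta^\circ,m^\circ,Q^\circ$ for the quantities attached to $y^\circ$. Then $m^\circ_K=0$, $N\asymp|y|$ and $|y-y^\circ|\le C\sqrt N$.

*Step 1: time reversal.* Let $Z$ be the dual walk of $\mu_{y^\circ}$, with expectation $\hat{\mathbb E}$. Put $F^\circ(x)=F_a(x)e^{\langle\theta^\circ,x\rangle}$, so that $F^\circ(x)\le Ce^{-|x|/C}$. By (3.1), (4.7) and duality,
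$$f(z):=e^{\langle\theta^\circ,z\rangle}\tilde q_{a,(z,j)}=\hat{\mathbb E}_z\int_0^\tau F^\circ(Z_t)\,dt\le C.$$
Let $\nu$ and $\tau_K$ be the times $\nu_R$ and $\tau$ of the $K$-projection, which has zero drift.

Start at $y$. Before $\zeta$ we have $|Z_t|\ge|y|/2$, so the integral up to that time is negligible. The coordinates outside $K$ stay above $|y|^{1/2}/2$ and cannot cause killing before $\zeta$. By (4.8),
$$f(y)=\hat{\mathbb E}_y[f(Z_\nu);\ \nu<\tau_K\wedge\zeta]+\text{a negligible term}.\tag{5.2}$$
The points $z=Z_\nu$ that occur here satisfy
$$z=y-tm^\circ+w,\qquad0\le t\le N^{1-\varepsilon},\qquad|w|\le N^{1/2-\varepsilon/4},\qquad\delta(z)\ge R.\tag{5.3}$$
Proposition 4.1 applies along every sequence of such points, and hence uniformly. With $D(z)=\sigma(z)-\langle\theta^\circ,z\rangle$, it gives
$$f(z)\sim h_c(a)\,\Pi(z)\,|y|^{-(d-1)/2}e^{-D(z)}.\tag{5.4}$$

*Step 2: the exponential factor.* The function $D$ is homogeneous of degree $1$, and it vanishes at $y^\circ$ together with its gradient. Within distance $O(\sqrt N)$ of $y^\circ$ we therefore have $\nabla D=O(N^{-1/2})$ and $D=O(1)$. Since $m^\circ=y^\circ/N$, (5.3) gives $z/(1-t/N)=y+o(\sqrt N)$. Hence, uniformly,
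$$D(z)=D(y)+o(1),\qquad D(y)=O(1).\tag{5.5}$$

*Step 3: the power factor.* Put $z'=(z_K,y_{K^c})$ and $y'=(y_K+\mathbf 1,y_{K^c})$. By (5.3), the coordinates of $(z+\mathbf 1)/|z|$ and $z'/|y|$ agree up to factors $1+O(N^{-\varepsilon/4})$. The same holds for $(y+\mathbf 1)/|y|$ and $y'/|y|$. Both $Q(z)$ and $Q(y)$ equal $Q^\circ+O(N^{-1/2})$. By (4.6) and Lemma 2.2(ii), with $\ell=O(\log N)$,
$$\frac{\Pi(z)}{\Pi(y)}\sim\frac{S_{Q^\circ}(\mathbf 1,z'/|y|)}{S_{Q^\circ}(\mathbf 1,y'/|y|)}.$$
Apply Lemma 2.3(ii) with center $y'/|y|$, $\rho=|y|^{-1/2}$ and $s=O(N^{-1/2-\varepsilon/4})$. This gives, uniformly,
$$\frac{\Pi(z)}{\Pi(y)}\sim\hat H_y(z_K),\qquad\text{where }\hat H_y=\frac{u_{K,Q^\circ}}{u_{K,Q^\circ}(y+\mathbf 1)}.\tag{5.6}$$

*Step 4: the boundary factor.* Insert (5.4)–(5.6) into (5.2). By (4.6), the negligible term remains negligible after division by $\Pi(y)|y|^{-(d-1)/2}e^{-D(y)}$. Thus
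$$\frac{\tilde q_{a,(y,j)}}{h_c(a)\Pi(y)|y|^{-(d-1)/2}e^{-\sigma(y)}}=(1+o(1))\,\hat{\mathbb E}_y[\hat H_y(Z_\nu);\ \nu<\tau_K\wedge\zeta]+o(1).$$
The function $\hat H_y$ is admissible for the $K$-projection. By (4.3), (4.8) and the Cauchy–Schwarz inequality, dropping the restriction $\nu<\zeta$ changes the expectation negligibly. By (4.4), the resulting expectation is asymptotic to the value at $y_K$ of the harmonic function associated with $\hat H_y$.

Since $y_i\to\infty$ for $i\in K\setminus B$, Lemma 2.3(i), (iii) give
$$\hat H_y(y_K+w)\to\frac{u_{B,Q(c)}(l+w_B)}{u_{B,Q(c)}(l+\mathbf 1)}\qquad(w\in\mathbb Z^K).$$
By Lemma 4.2, that value tends to $\hat V_B(l)/u_{B,Q(c)}(l+\mathbf 1)$. ∎

**Remark 5.1.** If $\big|y/|y|-c\big|\log|y|\to0$, then $Q(y)$ may be replaced by $Q(c)$ in (5.1). This follows from Lemmas 2.3(iv) and 2.2(ii).

**Corollary 5.1.** *Let $c\in\mathbb Z_+^d\setminus\{0\}$ satisfy (C), and put $h_c=h_{c/|c|}$ and $p=p_I(Q(c))$. Then (1.2) holds for all $a\in\mathbb S_+$ and $l\in\mathbb Z_+^d$.*

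*Proof.* Take $y=kc+l$ and $B=I$. Use Remark 5.1, the homogeneity of $u_{I,Q(c)}$, and the expansion $\sigma(kc+l)=k\sigma(c)+\langle\theta(c),l\rangle+O(1/k)$. ∎

### 5.2 Decay rate without the Cramér condition

**Theorem 5.2.** *Under Assumptions 3.1 and 3.2 alone, for every $a$ and $j$ we have $\tilde q_{a,(y,j)}\le Ce^{-\sigma(y)}$ and*
$$\log\tilde q_{a,(y,j)}=-\sigma(y)+o(|y|)\qquad(|y|\to\infty,\ y\in\mathbb Z_+^d).$$

*Proof.* Since $\tilde q_{a,\cdot}\ge[P_+^n]_{a,a'}\,\tilde q_{a',\cdot}$, irreducibility lets us take $a=(0,j)$. We must then estimate $G(0,y)$.

For $\theta\in\bar\Gamma$, the function $e^{\langle\theta,\cdot\rangle}$ is superharmonic for the unrestricted walk with steps $\xi$. That walk therefore reaches $y$ with probability at most $e^{-\sigma(y)}$. Starting from $y$, its mean number of visits to $y$ is at most $\sum_n\varphi(\theta_0)^n$, where $\varphi(\theta_0)<1$. This proves the upper bound.

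For the lower bound, let $\mu^{(n)}$ be the restriction of $\mu$ to $\{|\xi|+|\eta|\le n\}$, with corresponding $\varphi_n,\sigma_n,G_n$. For large $n$, it contains the marks of fixed paths from $0$ to each $e_i$ and back. Translating these paths shows that $P_{\mu^{(n)}}$ is irreducible.

The proof of the asymptotics of $G$ used only that $\mu$ is a subprobability law of marks with $P_\mu$ irreducible, $\inf\varphi<1$ and (C). The measure $\mu^{(n)}$ has these properties in every direction. Every sequence tending to infinity has a subsequence as in Theorem 5.1. Hence, by (4.6),
$$\log G(0,y)\ge\log G_n(0,y)=-\sigma_n(y)+o(|y|).$$
The compact convex sets $\{\varphi_n\le1\}$ decrease to $\bar\Gamma$. So $\sigma_n\to\sigma$ uniformly on the unit sphere, and the result follows. ∎

### 5.3 Moment generating functions and the Martin boundary

In this subsection $S_0$ is finite and the jumps are bounded, so (C) always holds. The interior of the convergence domain of the matrix moment generating function is found in [14]. The exponent $p$ decides what happens at the boundary point $\theta(c)$.

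**Corollary 5.2.** *For a unit vector $c\ge0$, the sum $\sum_ye^{\langle\theta(c),y\rangle}\tilde q_{a,(y,j)}$ is finite if and only if $p_I(Q(c))>2$.*

*Proof.* The function $D(y)=\sigma(y)-\langle\theta(c),y\rangle$ is positive off the ray through $c$, and $\partial\bar\Gamma$ has positive curvature at $\theta(c)$. Hence $D(y)\asymp|y|\,\big|y/|y|-c\big|^2$. By the upper bound in Theorem 5.2, the terms with $\big|y/|y|-c\big|>|y|^{-1/3}$ are summable.

By Theorem 5.1 and Remark 5.1, applied along subsequences, the other terms are comparable to
$$u_{I,Q(c)}(y+\mathbf 1)\,|y|^{-p-(d-1)/2}\,e^{-D(y)}.$$
On $n\le|y|<2n$, the last factor is a Gaussian weight of width $\sqrt n$ around the ray. The first factor is at most $C(1+|y_I|)^p$, and it is at least $n^{p/2}$ when $y_I\ge\sqrt n\,\mathbf 1$. The sum over this shell is therefore of order $n^{1-p/2}$. Now sum over dyadic $n$. ∎

Fix a reference state $o$. The Martin boundary of $P_+$ consists of the pointwise limits of $a\mapsto\tilde q_{a,a'}/\tilde q_{o,a'}$ as $a'\to\infty$. Every positive harmonic function is a mixture of the minimal ones among these limits [17, Sect. 24]. For earlier results without background states, see [5, 6] and the uniqueness theorem in [3].

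**Corollary 5.3.** *If $y$ escapes in direction $c$, then $\tilde q_{a,(y,j)}/\tilde q_{o,(y,j)}\to h_c(a)/h_c(o)$. The limit is minimal and does not depend on $j$. The Martin boundary is homeomorphic to $\{c\ge0:|c|=1\}$.*

*Proof.* Write $k_{c,j}=h_c/h_c(o)$ to show the dependence on $j$. By Theorem 5.1 along subsequences, the ratio converges to $k_{c,j}$, and these functions make up the Martin boundary.

Translate fixed paths between the states $(0,j)$ and $(0,j')$. This shows that $\tilde q_{a,(y,j)}\le C\tilde q_{a,(y,j')}$ uniformly in $a$ and $y$, so $k_{c,j}\le Ck_{c,j'}$. The same paths and (4.11) give
$$\log k_{c,j}(x,j')=\langle\theta(c),x\rangle+O(\log(2+|x|)).\tag{5.7}$$

Represent $k_{c,j}$ as a mixture of minimal functions $k_{c',j'}$. By (5.7) and Fatou's lemma along each coordinate axis, almost every $c'$ in the mixture has $\theta(c')\le\theta(c)$. Then $\langle c',\theta(c)\rangle\ge\sigma(c')$, which forces $c'=c$. So some $k_{c,j'}$ is minimal. Every $k_{c,j}$ is dominated by a multiple of it, and hence equals it.

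The map $c\mapsto k_{c,j}$ is injective by (5.7). It is continuous by a diagonal argument, because the convergence holds along every escaping sequence. Compactness completes the proof. ∎

### 5.4 A polling model: an example

Consider the polling model of [14]. Three queues have Poisson arrivals with rates $\lambda_i>0$, and we take exponential services of rate $1$ and $\sum_i\lambda_i<1$. While all queues are nonempty, the server cyclically serves one customer of the first queue, one of the second and $M$ of the third. Supplying arrivals before services shows that Assumption 3.1 holds for the uniformized MMRW. The mean increment is nonzero.

Put $w=(1,1,M)/(M+2)$. The twisted generator is a scalar matrix plus a weighted cyclic permutation matrix. Its Perron–Frobenius eigenvalue is
$$\psi(\theta)=\sum_i\lambda_i(e^{\theta_i}-1)+e^{-\langle w,\theta\rangle}-1,$$
and $\bar\Gamma=\{\psi\le0\}$.

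Near $\theta(c)$, the function $\varphi-1$ is a smooth positive multiple of $\psi$. At $\theta(c)$ we have $\partial_i\psi=0$ for $i\in I$, that is, $\lambda_ie^{\theta_i}=w_ie^{-\langle w,\theta\rangle}$. Hence $Q(c)_{II}$ is proportional to the matrix $(w_i1_{\{i=k\}}+w_iw_k)_{i,k\in I}$. By (2.6),
$$p=\frac{\pi}{\arccos\big(-\frac1{M+3}\big)}\ \text{ for }c=(0,0,1),\qquad p=\frac{\pi}{\arccos\Big(-\sqrt{\frac{M}{(M+3)(2M+2)}}\Big)}\ \text{ for }c=(1,0,0).$$
Unlike the decay rates, these exponents do not depend on the arrival rates. The table gives the power $1+p$ of $1/k$ in (1.2).

| $c$ | $M=1$ | $M=2$ | $M=5$ | $M=10$ |
|---|---|---|---|---|
| $(1,1,1)$ | 1 | 1 | 1 | 1 |
| $(1,1,0)$, $(1,0,1)$ | 2 | 2 | 2 | 2 |
| $(1,0,0)$ | 2.723 | 2.715 | 2.744 | 2.786 |
| $(0,0,1)$ | 2.723 | 2.773 | 2.852 | 2.907 |

## 6 Concluding remarks

Condition (C) cannot simply be omitted from Theorem 5.1. Take an irreducible nearest neighbor walk on $\mathbb Z^2$ with nonzero drift, and regard its second coordinate as the background state of a one-dimensional MMRW. By [12], the occupation measure at $(k,j)$ is $O(k^{-1/2}e^{-k\sigma(1)})$, whereas (1.2) has no power term when $d=1$.

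The results also sharpen the lower bound of [14] for QBD processes. Consider an irreducible positive recurrent QBD process that moves like the MMRW on $\{x\ge\mathbf 1\}$, and let $\pi$ be its stationary distribution. The ratio $\pi_{(y+\mathbf 1,j)}/\pi_{(\mathbf 1,j)}$ is the mean number of visits to $(y+\mathbf 1,j)$ between returns to $(\mathbf 1,j)$. Counting only the visits made before the boundary is reached bounds this ratio below by $G(0,y)/G(0,0)$. Under (C), Corollary 5.1 therefore gives
$$\liminf_{k\to\infty}\ k^{\frac{d-1}2+p}\,e^{k\sigma(c)}\,\pi_{(kc+\mathbf 1,j)}>0 .$$

## Appendix A: Proof of Lemma 4.3

Put $s=N^{1-1/(20d)}$, $T=t-s$, $b=N^{2/5}$ and $f(z)=g_s(y-z-sm)$. In the supremum norm, $\|f\|\le Cs^{-d/2}$ and $\|\nabla f\|\le Cs^{-(d+1)/2}$.

*Step 1: the last $s$ time units.* The increment $Z_s-Z_0$ has characteristic function $\exp\big(s(\varphi(\theta(y)+\mathrm iv)-1)\big)$. The possible values of $\xi$ generate $\mathbb Z^d$. Hence the real part of the exponent is at most $-s|v|^2/C$ on $[-\pi,\pi]^d$. There, the characteristic function differs from the Gaussian one by at most $Cs|v|^3e^{-s|v|^2/C}$. Fourier inversion gives
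$$\sup_z|\mathbb P_z(Z_s=y)-f(z)|\le Cs^{-(d+1)/2}.$$

For $u\le s$ we have $y-um\ge y/2$, and $\delta(y)^2/s\ge N^{1/(40d)}$. By (4.1) and the exponential moment, the dual walk from $y$ is killed before time $s$ with negligible probability. By duality, the last display therefore also holds with $p_s^+(z,y)$ in place of $\mathbb P_z(Z_s=y)$. Consequently,
$$p_t^+(x,y)=\mathbb E_x[f(Z_T);\tau>T]+O(s^{-(d+1)/2}).\tag{A.1}$$

Let $\Psi(u,z)$ be the expected value of $f$ at time $T$ for Brownian motion with drift $m$ and covariance $Q$, started at $z$ at time $u$ and killed on leaving $O$. Set $\Psi(u,z)=0$ for $z\notin O$.

The bridge from $x$ to $y$ of duration $t$ can be written as $(1-u/t)(x+u'y/t+W_{u'})$, with $u'=ut/(t-u)$. So the killed Brownian density is $g_t(y-x-tm)S_Q(x,y/t)$. Reversing time over the last $s$ units, as above, shows that this density differs negligibly from $\Psi(0,x)$.

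*Step 2: Lindeberg replacement.* Define $\Psi^\pm$ by applying (4.5) in the space variable. Their third spatial derivatives are bounded by $Cb^{-3}\|f\|$. Divide $[0,T]$ into equal intervals of length $\Delta\in[1/2,1]$, and put $Y=\Delta m+W_\Delta$. For $z\ge0$, the Markov property and $m\ge0$ give
$$\mathbb E\Psi^-(u+\Delta,z+Y)\ge\Psi^-(u,z),$$
$$\mathbb E\Psi^+(u+\Delta,z+Y)\le\Psi^+(u,z)+\|f\|\,\mathbb P\Big(\sup_{v\le1}|W_v|\ge b\Big).$$
The vectors $Y$ and $Z_\Delta-Z_0$ have the same first two moments and bounded third moments. Replacing one by the other costs at most $Cb^{-3}\|f\|$.

Inserting the indicator of $\{\tau>\Delta\}$ preserves the inequality for $\Psi^+$. For $\Psi^-$, it matters only if the walk is killed and yet $\delta(Z_\Delta)>b$. The marks in that interval then have total size greater than $b$, which has probability $O(b^{-3})$.

On $\mathbb Z_+^d$ we also have $\Psi^+(T,\cdot)\ge f-Cb\|\nabla f\|$ and $\Psi^-(T,\cdot)\le f+Cb\|\nabla f\|$. Summing over the intervals gives
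$$\Psi^-(0,x)-E\le\mathbb E_x[f(Z_T);\tau>T]\le\Psi^+(0,x)+E,\qquad E=C\big(Nb^{-3}\|f\|+b\|\nabla f\|\big).\tag{A.2}$$

*Step 3: removing the shifts.* Put $M_i=-\min_{u\le T}(um_i+W_{u,i})$. Using the same Brownian path for the shifted and unshifted starting points,
$$|\Psi^\pm(0,x)-\Psi(0,x)|\le Cb\|\nabla f\|+\|f\|\sum_i\mathbb P(|M_i-x_i|\le2b).$$
By the reflection formula, the density of $M_i$ at $v>0$ is at most
$$C\big(T^{-1/2}+m_ie^{-2m_iv/Q_{ii}}\big)\le C\big(T^{-1/2}+1/v\big).$$
The sum over $i$ is therefore $O(bN^{-1/2+2\varepsilon})$.

Combining this with (A.1) and (A.2), the total error is at most
$$Cs^{-d/2}\big(bs^{-1/2}+Nb^{-3}+bN^{-1/2+2\varepsilon}\big).$$
Here $s^{-d/2}=N^{-d/2+1/40}$, and each term in the parentheses is at most $N^{-3/40}$. The error is thus $O(N^{-d/2-1/20})$. ∎
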